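# Alternating walks in 1D random Euclidean partial assignment problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $N$ red and $M\ge N$ blue uniform points in $[0,1]$, with cost $|x-y|^p$, $p\ge1$, and let $C_k$ be the least cost of $k$ disjoint red–blue pairs. For $k=N=M$ the average of $C_k$ is known from Selberg integrals. We remove both restrictions, by reducing every instance to a matching problem on a union of paths. For all $N,M,p$ this gives an exact formula for the average optimal cost when red points may be left out at any given price. It also determines $C_k$ for every $k<N$, up to a mean error $O(M^{3/2}/(N-k)^{p+1})$. For $M=N$ and $\sqrt N\ll N-k\ll N$ we obtain the closed form

$$\mathbb E\,C_k\sim (p+1)^{p-1}\left[\frac{\Gamma\big(1-\frac1{2p+2}\big)}{\Gamma\big(\frac1{2p+2}\big)}\right]^{p+1}\frac{N}{(N-k)^p}.$$

## 1. Alternating walks

Positive numbers $\Delta_1,\Delta_2,\dots$ define an alternating walk and its range,

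$$A_0=0,\qquad A_i=\Delta_1-\Delta_2+\dots+(-1)^{i-1}\Delta_i,\qquad R_m=\max_{0\le i\le m}A_i-\min_{0\le i\le m}A_i .$$

Such walks underlie the renormalization of random field Ising chains [1] and the theory of Brownian extrema [2]. We need three facts about them.

The first concerns a path with vertices $0,\dots,m$ and edge weights $\Delta_1,\dots,\Delta_m$. For $\lambda>0$,

$$\max_{\text{matchings }\mathcal M}\ \sum_{e\in\mathcal M}(\lambda-\Delta_e)=\sum_I(-1)^{|I|-1}(\lambda-R_I)^+ . \tag{1.1}$$

Here $I$ runs over the subpaths with $|I|\ge1$ edges, and $R_I$ is the range of the alternating walk built on $I$.

To prove it, let $G_i$ be the maximum for the subpath $i,\dots,m$. Put $G_m=0$ and $X_i=G_i-G_{i+1}$ for $i<m$. With $X_m=X_{m+1}=0$ and $\Delta_{m+1}=\infty$ we have the cavity recursion $X_i=(\lambda-\Delta_{i+1}-X_{i+1})^+$.

For $x\in(0,\lambda)$ set $x_0=x$ and $x_{i+1}=\lambda-\Delta_{i+1}-x_i$, discarding the finitely many $x$ for which some $x_i$ vanishes. Then $x_i=x+A_i$ for even $i$ and $x_i=\lambda-x-A_i$ for odd $i$. Hence the first index $\tau$ with $x_\tau<0$ is the exit time of $x+A_i$ from $[0,\lambda]$. Since

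$$x_i-X_i=\min(x_i,\;X_{i+1}-x_{i+1}),$$

the sign of $x_i-X_i$ alternates for $i\le\tau$, and it is negative at $\tau$. So $x<X_0$ exactly when $\tau$ is even, and

$$X_0=\int_0^\lambda\sum_{i=1}^m(-1)^{i-1}\mathbf 1_{\tau>i}\,dx=\sum_{i=1}^m(-1)^{i-1}(\lambda-R_i)^+ .$$

Summing the corresponding expressions for all the $X_i$ gives (1.1).

The second fact is a factorization of Wiener–Hopf type [3, Ch. XII]. Let $(\Delta_i,\ell_i)$ be i.i.d. pairs, with $\Delta_i$ atomless and unbounded and $\ell_i$ an odd positive integer. For $|w|\le1$ put

$$Y(w,\lambda):=1+2\sum_{m\ge1}\mathbb E\big[w^{\ell_1+\dots+\ell_m};\,R_m\le\lambda\big]. \tag{1.2}$$

The series converges because $\mathbb P(R_m\le\lambda)\le\mathbb P(\Delta_1\le\lambda)^m$. We claim that

$$Y(w,\lambda)\,Y(-w,\lambda)=1. \tag{1.3}$$

Let $Z(w)=\sum_{m\ge0}\mathbb E[w^{\ell_1+\dots+\ell_m};\,A_0,\dots,A_m\in[0,\lambda]]$. Reversing one walk and gluing it to another gives

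$$Z(\pm w)Z(w)=\sum_{m\ge0}\sum_{j=0}^m(\pm1)^j\,\mathbb E\big[w^{\ell_1+\dots+\ell_m};\,(-1)^j(A_i-A_j)\in[0,\lambda]\text{ for }0\le i\le m\big].$$

Take $m\ge1$. If $R_m>\lambda$, no $j$ contributes. Otherwise, almost surely, exactly two do: the position of the minimum, which is even, and that of the maximum, which is odd. Thus $Z(w)^2=Y(w,\lambda)$ and $Z(-w)Z(w)=1$, which proves (1.3).

The third fact concerns the stable process with $\mathbb E e^{i\theta\xi_t}=e^{-t|\theta|^\nu}$, $0<\nu<2$. Getoor [4] showed that its mean exit time from $(0,1)$, starting at $x$, is $[x(1-x)]^{\nu/2}/\Gamma(1+\nu)$. Let $\mathcal R_t$ be its range up to time $t$. By scaling, $\int_0^\infty\mathbb P(\mathcal R_t\le\lambda)\,dt=H\lambda^\nu$ for some $H$. Integrating over $\lambda\in(0,1)$ gives $H/(1+\nu)=\int_0^\infty\mathbb E(1-\mathcal R_t)^+dt$, which is the integral of the mean exit time over $x$. Euler's Beta integral then yields

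$$\int_0^\infty\mathbb P(\mathcal R_t\le1)\,dt=\frac{\Gamma^2(1+\nu/2)}{\Gamma^2(1+\nu)}. \tag{1.4}$$

We apply these facts to the random $k$-assignment problem, in which $k$ disjoint pairs of least total cost $C_k$ are chosen between $N$ red and $M\ge N$ blue vertices. For independent exponential costs, the average for all $k,N,M$ was conjectured by Coppersmith and Sorkin [5] and proved in [6, 7]. Here the vertices are independent uniform points of $[0,1]$, and a pair costs $|x-y|^p$ with $p\ge1$. For $k=N=M$, Caracciolo, Di Gioacchino, Malatesta and Molinari [8] found

$$\mathbb E\,C_N=\frac{\Gamma(1+p/2)}{p+1}\,\frac{N\,\Gamma(N+1)}{\Gamma(N+1+p/2)}. \tag{1.5}$$

Their computation uses the fact that the $i$-th red point is always paired with the $i$-th blue one. When points are left out, the optimal pairing depends on the instance, and less is known. For $k=N<M$ and $p=1$ there are orders of magnitude [9] and approximate formulas [10]. Rates for the transport of a fixed fraction of the mass are studied in [11]. Exact limits are known for a related problem, the largest number of pairs shorter than a cutoff [12, 13].

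Our reduction uses the levels of the height function. This device is classical in algorithms for linear and concave costs [14, 15], and level sets play a similar role in total variation minimization [16]. See [17] for a fast partial assignment algorithm at $p=1$. For $p>1$ optimal pairs do not stay on one level, so the levels must be given different weights.

Sec. 2 contains the reduction, and Sec. 3 the exact averages at finite size. In Sec. 4 we determine $C_k$ for $k<N$, and in Sec. 5 we derive the closed form. Throughout, $\nu:=1/(p+1)$, and $c$ denotes constants that depend only on $p$.

## 2. Optimal cost in the $k$-assignment

Fix a configuration of distinct points. Let $h(u)$ be the number of red points minus the number of blue points in $(-\infty,u]$. The *level* of a point is the half-integer that $h$ crosses there. Join consecutive points of each level. The resulting graph $\mathcal G$ is a disjoint union of paths, along which the colours alternate.

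Let $e$ be an edge with a red left end $x$ and a blue right end $y$. Then $[x,y]$ contains red points $x=r_1<\dots<r_s$ and blue points $b_1<\dots<b_s=y$, with $r_{i+1}<b_i$. Give $e$ the weight

$$\Delta_e:=\sum_{i=1}^s(b_i-r_i)^p-\sum_{i=1}^{s-1}(b_i-r_{i+1})^p . \tag{2.1}$$

If the left end is blue, exchange the colours. We shall show that

$$C_k=\text{the least weight of a matching of }\mathcal G\text{ with }k\text{ edges}. \tag{2.2}$$

For $d\ge1$ let $v_d(u)=p(u-z)^{p-1}$, where $z$ is the $d$-th nearest red point to the left of $u$. Define $v_{-d}(u)$ in the same way with blue points. Both are positive and nondecreasing in $d$. Writing $d_e(u)=h(u)-h(x^-)$, we have

$$\Delta_e=\int_x^y v_{d_e(u)}(u)\,du>0. \tag{2.3}$$

Indeed, for $b_{i-1}<u<b_i$, with $b_0=x$, the $d_e(u)$-th nearest red point on the left is $r_i$.

For a set $S$ of $k$ red and $k$ blue points, let $h_S$ be its height function and put

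$$J(S):=\int\sum_{d=1}^{|h_S(u)|}v_{\pm d}(u)\,du,$$

where the sign is that of $h_S(u)$.

If $h_S(u)=q>0$, every red–blue pairing of $S$ has at least $q$ pairs that straddle $u$ and have a red left end. The case $q<0$ is symmetric. This has two consequences.

(i) An assignment covering exactly $S$ costs at least $J(S)$. A pair $x<y$ costs $\int_x^yp(u-x)^{p-1}du$, and the $q$ left ends are distinct red points.

(ii) A matching of $\mathcal G$ covering exactly $S$ weighs at least $J(S)$. The $q$ edges lie on different levels, so their indices $d_e(u)\ge1$ in (2.3) are distinct.

Now let $S$ minimize $J$. Then $h_S(z)=0$ at every point $z\notin S$. Suppose for instance that $h_S(z)>0$, and let $[x,y)$ be the maximal interval containing $z$ on which $h_S>0$. Here $x\in S$ is red and $y\in S$ is blue. Replace $x$ by $z$ if $z$ is red, and $y$ by $z$ if $z$ is blue. This lowers $h_S$ by one on a subinterval of $[x,y)$, and so lowers $J$, a contradiction.

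Therefore, if $[x,y)$ is a maximal interval with $h_S\neq0$, all points of $[x,y]$ belong to $S$. Within each such interval, pair the $i$-th red point with the $i$-th blue point. The pairs straddling $u$ then start at the $|h_S(u)|$ nearest points of the relevant colour on its left, so (i) is an equality.

Alternatively, on each level within the interval, pair the first point with the second, the third with the fourth, and so on. The edges straddling $u$ then have $|d_e(u)|=1,\dots,|h_S(u)|$, so (ii) is an equality. Both sides of (2.2) thus equal $\min J$.

The increments $\Lambda_k:=C_k-C_{k-1}$, with $C_0=0$, are nondecreasing. This is standard: switching an augmenting path between optimal matchings of sizes $k-1$ and $k+1$ gives $2C_k\le C_{k-1}+C_{k+1}$. Hence $\max_k(k\lambda-C_k)=\sum_k(\lambda-\Lambda_k)^+$.

By (2.2), the same maximum is given by (1.1), summed over the paths of $\mathcal G$. Comparing second derivatives in $\lambda$, we obtain, for every instance and every function $\psi$,

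$$\boxed{\ \sum_{k}\psi(\Lambda_k)=\sum_{I\text{ subpath of }\mathcal G}(-1)^{|I|-1}\psi(R_I).\ } \tag{2.4}$$

## 3. Average cost at finite size

Suppose that each unmatched red point costs $\lambda\in(0,\infty]$. The optimal cost is then

$$E(\lambda):=\min_k\,[C_k+\lambda(N-k)]=\sum_{k=1}^N\min(\Lambda_k,\lambda),\qquad E(\infty)=C_N .$$

A subpath of $\mathcal G$ is specified by its two ends. Let them be separated by $\ell$ consecutive gaps $g=(g_1,\dots,g_\ell)$ of the whole configuration, and write $|g|=\sum g_i$. Every edge spans an odd number of gaps, so $|I|$ and $\ell$ have the same parity.

Let $\Omega_\ell$ be the set of colourings of $\ell+1$ consecutive points in which the first point is red and the last has the same level as the first. Each such colouring has $a=\lfloor\ell/2\rfloor+1$ red points and $a'=\lceil\ell/2\rceil$ blue points. For $\omega\in\Omega_\ell$, let $R(\omega,g)$ be the range of the subpath joining the two ends, computed from (2.1). It is homogeneous of degree $p$ in $g$, and unchanged when the colours are exchanged.

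Put $n=N+M$ and $(n)_\ell=n(n-1)\cdots(n-\ell+1)$. The left end has $n-\ell$ possible ranks. At each of them $\omega$ occurs with probability $(N)_a(M)_{a'}/(n)_{\ell+1}$. The gaps are independent of the colours and have density $(n)_\ell(1-|g|)^{n-\ell}$. With

$$B_\ell:=(N)_a(M)_{a'}+(N)_{a'}(M)_a,$$

averaging (2.4) gives, for all $N\le M$, $p\ge1$ and $\lambda$,

$$\boxed{\ \mathbb E\,E(\lambda)=\sum_{\ell=1}^{n-1}(-1)^{\ell-1}B_\ell\sum_{\omega\in\Omega_\ell}\int_{g_i>0,\ |g|<1}(1-|g|)^{n-\ell}\min\big(R(\omega,g),\lambda\big)\,dg.\ } \tag{3.1}$$

For $\lambda=\infty$ the radial integral is a Beta integral, and the dependence on the numbers of points becomes explicit:

$$\mathbb E\,C_N=\sum_{\ell=1}^{n-1}(-1)^{\ell-1}\frac{B_\ell\,(n-\ell)!}{\Gamma(n+1+p)}\,T_\ell,\qquad T_\ell:=\sum_{\omega\in\Omega_\ell}\int_{\mathbb R_+^\ell}e^{-|g|}R(\omega,g)\,dg . \tag{3.2}$$

The average (1.5) is the case $M=N$, $\lambda=\infty$. As a check, $(T_1,T_2,T_3)$ equals $(1,\frac32,5)$ for $p=1$ and $(2,\frac72,15)$ for $p=2$. At $N=M=2$, (3.2) gives $8/15$ and $2/9$ respectively, in agreement with (1.5).

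## 4. Average cost for a given number of pairs

In this section we stretch the interval to length $L=(N+M)/2$, and we undo the scaling at the end. Put

$$Q(\lambda):=\#\{k:\Lambda_k\le\lambda\},\qquad\text{so that}\qquad C_k=\int_0^\infty(k-Q(\lambda))^+d\lambda. \tag{4.1}$$

In any weighted bipartite graph, adding an edge changes $Q(\lambda)$ by at most one, and adding a vertex with its edges raises it by $0$ or $1$. To see this, first let $\lambda$ differ from the increments of both graphs. Then $Q(\lambda)$ is the size of every matching that maximizes $\sum(\lambda-\text{weight})$.

Take a maximizer in each graph. Components of their symmetric difference that avoid the new element can be switched in either matching, hence at no loss. At most one alternating path or cycle remains. For a new vertex, it is a path that starts with an edge of the larger graph's matching. This proves both claims, and right-continuity covers the other values of $\lambda$.

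Next, place a red point at the origin, and red and blue Poisson processes of unit intensity to its right. By recurrence, the path of $\mathcal G$ starting at the origin is infinite. Let its $i$-th edge have weight $\Delta_i$ and span $\ell_i$ gaps. These pairs are i.i.d., by the strong Markov property and the symmetry between colours. The weight (2.1) is strictly increasing in $b_s$ and at least $(b_1-r_1)^p$, so it is atomless and unbounded. For this law, (1.2) reads

$$Y(w,\lambda)=1+2\sum_{\ell\ge1}w^\ell\sum_{\omega\in\Omega_\ell}\int_{\mathbb R_+^\ell}e^{-2|g|}\,\mathbf 1_{R(\omega,g)\le\lambda}\,dg. \tag{4.2}$$

Now take Poisson intensities $\alpha=N/L\le\beta=M/L$, so that $\alpha+\beta=2$, and put

$$w=\sqrt{\alpha\beta}=\frac{2\sqrt{NM}}{N+M}.$$

Let $f(t)$ be the mean of $Q(\lambda)$ for the points in $[0,t]$. By (2.4),

$$f(t)=\sum_{\ell\ge1}(-1)^{\ell-1}(\alpha^a\beta^{a'}+\alpha^{a'}\beta^a)\sum_{\omega\in\Omega_\ell}\int(t-|g|)^+e^{-2|g|}\,\mathbf 1_{R(\omega,g)\le\lambda}\,dg .$$

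The factor $\alpha^a\beta^{a'}+\alpha^{a'}\beta^a$ equals $2w^{\ell+1}$ for odd $\ell$ and $2w^\ell$ for even $\ell$. Dominated convergence and (1.3) give

$$\lim_{t\to\infty}\frac{f(t)}t=F(w,\lambda):=1-\frac{1-w}2\,Y(w,\lambda)-\frac{1+w}{2\,Y(w,\lambda)}. \tag{4.3}$$

We need an error bound that is uniform in $\lambda$. Deleting the edges that straddle $t$ splits the graph $\mathcal G$ of $[0,2t]$ into the graphs of the two halves. There is at most one such edge on each level, so their number is at most

$$\Big(\max_{[t,2t]}h-h(t)\Big)+\Big(h(t)-\min_{[0,t]}h\Big).$$

Each bracket is the maximum of a walk with nonpositive drift and final variance $2t$. By Doob's inequality its mean is at most $2\sqrt{2t}$. Hence $|f(2t)-2f(t)|\le4\sqrt{2t}$, and telescoping $f(t)/t$ along $t=2^iL$ gives $|f(L)-LF|\le c\sqrt L$.

Passing from Poisson numbers of points to exactly $N$ and $M$ changes the mean of $Q$ by at most $\sqrt N+\sqrt M$. Resampling one point changes $Q$ by at most one, so the Efron–Stein inequality applies. For fixed $N,M$ and every $\lambda$ we get

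$$\operatorname{Var}Q(\lambda)\le M,\qquad \mathbb E\,|Q(\lambda)-LF(w,\lambda)|\le c\sqrt M. \tag{4.4}$$

Large values of $\lambda$ in (4.1) need a separate estimate. With $U=N-Q$, we claim that for each $r\ge1$ there is a constant $c_r$, depending only on $r$ and $p$, such that

$$\|U(\lambda)\|_{L^r}\le c_r\,M\lambda^{-\nu}. \tag{4.5}$$

Neither adding red points nor stretching the interval decreases $U$, so we may take $N=M=L$. The claim is trivial for $\lambda\le1$. For $\lambda>1$ we use $\lambda U(\lambda)\le E(\lambda)$ and exhibit a matching.

If $\lambda^{2\nu}\le M$, cut the interval into equal blocks of length $t\in[\lambda^{2\nu},2\lambda^{2\nu}]$. In each block, pair the $i$-th red point with the $i$-th blue point for as long as possible. Let $D$ be the sum, over the two colours, of the largest deviation of the block's counting function from its mean. Binomial moment bounds and the Dvoretzky–Kiefer–Wolfowitz inequality show that every $L^q$ norm of $D$, $q<\infty$, is $O(\sqrt t)$.

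The block has at most $t+D$ pairs, each of length at most $D$, and it leaves out at most $D$ points. Its contribution is at most $(t+D)D^p+\lambda D$, whose $L^r$ norm is $O(t\lambda^{p\nu})$. Summing over the blocks gives $O(M\lambda^{p\nu})$.

If $\lambda^{2\nu}>M$, use a single block. No point is left out, and the norm is $O(M^{1+p/2})=O(M\lambda^{p\nu})$. Since $p\nu-1=-\nu$, (4.5) follows.

Let $j=N-k\ge1$ and $\lambda_0=(c_1M/j)^{p+1}$. Applying (4.4) and (4.5) to the sizes $(iN,iM)$ and letting $i\to\infty$ shows that $N-LF\le c_1M\lambda^{-\nu}$. So for $\lambda\ge\lambda_0$ we have both $(k-LF)^+=0$ and $\mathbb EU\le j$. In this range the Cauchy–Schwarz inequality, and then Markov's inequality with $r=4(p+1)$, give

$$\mathbb E(k-Q)^+=\mathbb E(U-j)^+\le\sqrt{\operatorname{Var}U\;\mathbb P(U>j)}\le c\sqrt M\,(\lambda_0/\lambda)^2 .$$

For $\lambda<\lambda_0$ we use (4.4). Replacing $Q$ by $LF$ in (4.1) therefore causes a mean error of at most $c\sqrt M\lambda_0$. Returning to the unit interval, we have proved that for all $k<N\le M$

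$$\boxed{\ \mathbb E\left|\,C_k-L^{-p}\int_0^\infty\big(k-L\,F(w,\lambda)\big)^+d\lambda\,\right|\le\frac{c\,M^{3/2}}{(N-k)^{p+1}}.\ } \tag{4.6}$$

For $M=N$ we have $w=1$, and the main term is $N^{1-p}e_p(1-k/N)$, where

$$e_p(x):=\int_0^\infty\left(\frac1{Y(1,\lambda)}-x\right)^+d\lambda. \tag{4.7}$$

In particular, if the fraction of omitted points tends to $x\in(0,1)$, then $N^{p-1}C_k\to e_p(x)$ in $L^1$.

## 5. Leaving out a few points: the closed form

We now take $M=N$ and evaluate $e_p(x)$ as $x\to0$. This requires the tail of the weight $\Delta$ for Poisson points of unit intensity.

Consider a process that rises at unit speed and, at rate one, jumps down by an independent exponential amount of mean one. Stop it when it becomes negative. Started from $0$, its values before and after the jumps are $b_1-r_1,\ b_1-r_2,\ b_2-r_2,\dots$ By (2.1), $\Delta$ is the total increase of its $p$-th power during the rises.

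Let $\varphi(x)=\mathbb Ee^{-\theta\Delta}$ for the process started at $x$. Let $y(x)$ be the same average for a process about to jump from $x$. Both lie in $[0,1]$, and

$$\varphi(x)=\int_x^\infty e^{-(z-x)-\theta(z^p-x^p)}y(z)\,dz,\qquad y(x)=e^{-x}+\int_0^xe^{-(x-z)}\varphi(z)\,dz .$$

Differentiation gives $\varphi=y+y'$ and

$$y''=\theta p\,x^{p-1}(y+y'),\qquad y(0)=1,\qquad \mathbb Ee^{-\theta\Delta}=1+y'(0). \tag{5.1}$$

The rescaled function $\eta(t)=y(\theta^{-\nu}t)$ solves $\eta''=pt^{p-1}(\eta+\theta^\nu\eta')$. From $0\le\eta\le1$ and $0\le\eta''\le pt^{p-1}$ we get $|\eta'(0)|\le2$. Take any sequence $\theta\to0$ along which $\eta'(0)$ converges. By continuous dependence on the data, $\eta$ converges to a bounded solution of $\eta''=pt^{p-1}\eta$ with $\eta(0)=1$.

There is only one such solution. It is a multiple of $\sqrt t\,K_\nu(2\nu\sqrt p\,t^{1/(2\nu)})$, where $K_\nu$ is the modified Bessel function. The expansion of $K_\nu$ at the origin gives its initial slope, so that as $\theta\to0$

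$$1-\mathbb Ee^{-\theta\Delta}\sim\sigma\theta^\nu,\qquad\sigma=(p\nu^2)^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}. \tag{5.2}$$

This link between Bessel's equation and stable laws is familiar for diffusions [18]. By Karamata's Tauberian theorem [3, Ch. XIII], $\mathbb P(\Delta>\lambda)\sim\sigma\lambda^{-\nu}/\Gamma(1-\nu)$.

By (5.2), as $\lambda\to\infty$ the variable $A_{2\lfloor t\lambda^\nu\rfloor}/\lambda$ converges in law to the difference of two independent positive stable variables with Laplace transform $e^{-t\sigma\theta^\nu}$. This difference has the law of $\xi_{\sigma't}$, with $\sigma'=2\sigma\cos(\pi\nu/2)$. For sums of i.i.d. variables, such convergence implies convergence of the processes in Skorokhod's $J_1$ topology [19].

The odd times do not affect the limiting range. Indeed $A_{2i-1}$ exceeds the larger of its two neighbours by $\min(\Delta_{2i-1},\Delta_{2i})$. For fixed $\varepsilon,t>0$, the probability that this excess is above $\varepsilon\lambda$ for some $i\le t\lambda^\nu$ is $O(\lambda^{-\nu})$.

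It follows that $\mathbb P(R_{2\lfloor t\lambda^\nu\rfloor}\le\lambda)\to\mathbb P(\mathcal R_{\sigma't}\le1)$, except when $\mathcal R_{\sigma't}$ has an atom at $1$. By scaling this happens for at most countably many $t$. The bound $\mathbb P(R_m\le\lambda)\le e^{-m\mathbb P(\Delta>\lambda)}$ allows dominated convergence. Since $R_m$ is nondecreasing in $m$, (1.2) and (1.4) give

$$Y(1,\lambda)=4\sum_{i\ge0}\mathbb P(R_{2i}\le\lambda)+O(1)\sim\frac{4\lambda^\nu}{\sigma'}\,\frac{\Gamma^2(1+\nu/2)}{\Gamma^2(1+\nu)} .$$

The reflection formula implies $\Gamma(1-\nu)\Gamma(1+\nu)\cos(\pi\nu/2)=\Gamma(1-\nu/2)\Gamma(1+\nu/2)$. So the limiting fraction of points left unmatched at price $\lambda$ satisfies

$$\frac1{Y(1,\lambda)}\sim\kappa\,\lambda^{-\nu},\qquad\kappa=(p\nu^2)^\nu\,\frac{\Gamma(1-\nu/2)}{\nu\,\Gamma(\nu/2)}. \tag{5.3}$$

Substitute $\lambda=x^{-(p+1)}s$ in (4.7). Since $1/Y(1,\lambda)\le c\lambda^{-\nu}$, dominated convergence gives

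$$\lim_{x\to0}x^pe_p(x)=\int_0^\infty(\kappa s^{-\nu}-1)^+ds=\frac{\kappa^{p+1}}p .$$

The relative error in (4.6) is therefore $O(\sqrt N/(N-k))$. We conclude that, for every $p\ge1$, if $(N-k)/\sqrt N\to\infty$ and $(N-k)/N\to0$, then

$$\boxed{\ \frac{(N-k)^p}{N}\,C_k\ \longrightarrow\ (p+1)^{p-1}\left[\frac{\Gamma\big(1-\frac1{2p+2}\big)}{\Gamma\big(\frac1{2p+2}\big)}\right]^{p+1}\quad\text{in }L^1 .\ } \tag{5.4}$$

The constant is $\Gamma^2(\frac34)/\Gamma^2(\frac14)$ for $p=1$ and $3\,\Gamma^3(\frac56)/\Gamma^3(\frac16)$ for $p=2$. As a check, put $\lambda=\rho^p$ and let $p\to\infty$. Then $\kappa\lambda^{-\nu}\to1/(2\rho)$. For large $\rho$ this agrees with the unmatched fraction $1/(2\rho+1)$ found in [12] when pairs longer than $\rho/N$ are forbidden.

The scale $\sqrt N$ in (5.4) cannot be lowered. Let $j=N-k$, and index all red and all blue points in increasing order. The optimal assignment of Sec. 2 preserves the order, so it pairs each matched $r_i$ with some $b_{i'}$, where $|i-i'|\le j$. The distance $|b_i-b_{i'}|$ is at most the sum of the $2j$ blue spacings around $b_i$, so its $L^p$ norm is $O(j/N)$. For the $j$ omitted red points we use $\|\max_i|r_i-b_i|\|_{L^p}=O(N^{-1/2})$. Minkowski's inequality gives

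$$0\le(\mathbb EC_N)^{1/p}-(\mathbb EC_k)^{1/p}\le c\,N^{1/p-1}j+c\,j^{1/p}N^{-1/2}.$$

By (1.5), $(\mathbb EC_N)^{1/p}$ is of order $N^{1/p-1/2}$. Hence

$$\mathbb E\,C_k\sim\frac{\Gamma(1+p/2)}{p+1}\,N^{1-p/2}\qquad\text{if }N-k=o(\sqrt N). \tag{5.5}$$

## 6. Conclusions

For every $p\ge1$, the $k$-assignment problem on the line is equivalent to a matching problem on disjoint paths. This extends the exact finite-size average of [8] to unequal numbers of points and to any price for omitted points, where the optimal pairing depends on the instance. For equal numbers of points, the leading behaviour of the average cost is given by (5.5) when $N-k\ll\sqrt N$, by (5.4) when $\sqrt N\ll N-k\ll N$, and by (4.7) when a fixed fraction is omitted.

The coefficients $T_\ell$ and the function $Y$ are given by explicit integrals and convergent series, which we have not reduced to closed form in general. The crossover between (5.4) and (5.5), for $N-k$ of order $\sqrt N$, also remains to be evaluated.
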